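# Ground states of the quantum Heisenberg antiferromagnet on a freely deformable triangular lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-$S$ Heisenberg antiferromagnet on a compressible triangular lattice is studied for arbitrary static displacements and arbitrary spin states. Classically, the collinear L-phase is degenerate with exponentially many twinned structures. It is proved that zero-point motion gives every twin wall a positive energy, so that quantum fluctuations select the L-phase. The exact ground state energy per site is obtained up to $o(S)$. At large $S$ only the three-sublattice and the untwinned collinear structures occupy a finite fraction of the crystal, and quantum fluctuations move the boundary between them in favor of the collinear one.

---

A frustrated antiferromagnet can lower its exchange energy by deforming its lattice. This mechanism has been proposed as the origin of collinear order in triangular magnets with large spin, such as CuFeO$_2$ and $\alpha$-NaFeO$_2$ ($S=5/2$) [1]. Magnetic transitions driven by uniaxial stress have recently been observed in PdCrO$_2$ ($S=3/2$) [2].

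The spin-wave theory of a triangular lattice with prescribed anisotropy was given in [3]. Gaididei and Büttner [4] determined the anisotropy self-consistently. They found a three-sublattice H-phase and a sheared collinear L-phase, the spiral phase being classically unstable. Their treatment assumes a homogeneous strain, a single ordering vector and noninteracting magnons. For classical spins, inhomogeneous displacements were studied with Einstein phonons in [1] and with acoustic phonons in [5]. Independent bond phonons lead to the biquadratic model, in which the $120^\circ$ state jumps to a degenerate set of collinear states [6]. For Ising spins, Shokef, Souslov and Lubensky [7] showed that the assumption of homogeneous strain [8] hides a degeneracy of zigzag stripes. They found numerically that phonon entropy favors straight stripes at nonzero temperature.

In this paper we remove all three assumptions of [4] and determine the ground state of the quantum model at large $S$. The zigzag degeneracy turns out to be present for Heisenberg spins too, so the classical energy does not establish the L-phase. We prove that magnons lift this degeneracy at zero temperature, for every arrangement of the zigzags. We then show that the selection survives magnon interactions and lattice relaxation, with errors uniform in the size of the crystal.

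We consider a rhombus of side $R$ in the triangular lattice. It has free edges and consists of $2N$ triangles, $N=R^2$. The exchange integral of a bond $b$ along the unit vector $\vec a$ is $J(1-x_b)$, where $x_b=\eta\,\vec a\cdot(\vec u_{\vec n+\vec a}-\vec u_{\vec n})$ and the static displacements $\vec u_{\vec n}$ are arbitrary. Each triangle has its own strain tensor, with components
$$\delta=\eta(u_{xx}+u_{yy})/2,\qquad \epsilon_1=\eta(u_{xx}-u_{yy})/2,\qquad \epsilon_2=\eta u_{xy}.$$
For three numbers $z_i$ put $D(z)=\sum z_i^2-\frac13(\sum z_i)^2$. Then $\delta$ is the mean of the three $x_b$ of the triangle, and $|\epsilon|^2=\frac23D(x)$. In units of $J$ the total energy is
$$
\mathcal F=\frac12\sum_t\mathcal F_t,\qquad 
\mathcal F_t=\sum_{b=(ij)\in t}(1-x_b)\,\vec S_i\cdot\vec S_j+S^2\Phi(x),\qquad 
\Phi=\frac k2|\epsilon|^2+\frac{\delta^2}{2\beta}. \tag{1}
$$
Here $k=\kappa/S^2$, $\kappa=4\mu/(J\eta^2)$ and $\beta=J\eta^2S^2/(4K)$, where $\mu$ and $K$ are the shear and bulk moduli. The value $\beta=0$ means $\delta=0$. The model of [4] is the case $\beta=0$ with homogeneous strain.

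We fix $0\le\beta<1$ and let $k$ vary in a compact part of $k>2/(1+\beta)$, where all bonds of the phases below are antiferromagnetic. A ground state minimizes $\langle\psi|\mathcal F|\psi\rangle$ over the displacements and the spin state $\psi$. The letter $C$ denotes constants independent of $S$ and $R$.

Two homogeneous structures will be needed. We denote their classical energies per site by $S^2f_H$ and $S^2f_L$.

i) H-phase: the spins form the $120^\circ$ structure, $\epsilon=0$, all bonds have $1-x_b=1+3\beta/2$, and $f_H=-\frac32-\frac98\beta$.

ii) L-phase: the spins are parallel on the *weak* bonds, which run along one lattice direction, and antiparallel on the remaining *strong* bonds. Here $|\epsilon|=2/k$, and the strong and weak exchange integrals and the energy are
$$J_1=1+\beta+\frac1k,\qquad J_2=1+\beta-\frac2k,\qquad f_L=-1-\frac\beta2-\frac2k. \tag{2}$$

The two energies cross at $k_c=16/(4+5\beta)$. For $k\le k_c$ the ratio $r=J_2/J_1$ satisfies $0<r\le 2/5$.

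Let us pass to a local frame with axis $\vec\Omega_i$ at site $i$. Write $\vec S_i=S\vec\Omega_i+\vec V_i$ and $n_i=S-\vec\Omega_i\cdot\vec S_i$, so that
$$\vec V_i^{\,2}=S+2Sn_i. \tag{3}$$
In the Holstein–Primakoff representation $n_i=(\xi_i^2+\zeta_i^2-1)/2$ with $[\xi_i,\zeta_i]=i$. Since $1-\sqrt{1-n/2S}\le\sqrt{n/2S}$, the vectors $(V_i^1-\sqrt S\xi_i)\psi$, $(V_i^2-\sqrt S\zeta_i)\psi$ and $V_i^3\psi$ have norms at most $C\|(n_i+1)\psi\|$.

Suppose that the $\vec\Omega_i$ form a coplanar classical equilibrium for couplings $J_b$. Take the second axis normal to their plane and put $c_b=\vec\Omega_i\cdot\vec\Omega_j$. In every state with bounded $\langle n_i^2\rangle$ we then have
$$\sum_bJ_b\langle\vec S_i\cdot\vec S_j\rangle=S^2\sum_bJ_bc_b+S\langle H_2\rangle+O(\sqrt S)\ \text{per bond}, \tag{4}$$
where
$$
H_2=\sum_bJ_b\Big[c_b-\frac{c_b}2(\xi_i-\xi_j)^2+\zeta_i\zeta_j-\frac{c_b}2(\zeta_i^2+\zeta_j^2)\Big]\equiv\sum_bJ_bc_b+\frac12(\xi P\xi+\zeta Q\zeta).
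$$
The contributions $P_t,Q_t$ of one triangle are nonnegative. For an H-triangle the forms are proportional to $\sum(\xi_i-\xi_j)^2$ and $(\sum\zeta_i)^2$. For an L-triangle both have the form $y^2+y'^2-r(y-y')^2$, which is nonnegative for $r\le1/2$. The infimum of $H_2$ is therefore
$$E_2=\sum_bJ_bc_b+\frac12\sum\nu, \tag{5}$$
where $\nu^2$ runs over the eigenvalues of $PQ$.

Boundaries affect $E_2$ only in proportion to their length. Indeed, stack the matrices $P_t^{1/2}$ into a matrix $\mathsf A$ and the $Q_t^{1/2}$ into $\mathsf B$. Then $P=\mathsf A^T\mathsf A$, $Q=\mathsf B^T\mathsf B$, and $\sum\nu$ is the trace norm of $\mathsf A\mathsf B^T$. The blocks $P_t^{1/2}Q_{t'}^{1/2}$ of this matrix are bounded and vanish unless $t$ and $t'$ touch. Hence cutting, gluing, or setting the variables to zero beyond a line of length $\ell$ costs at most $C\ell$.

For the two homogeneous phases $E_2$ per site tends to
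$$
s_H=\frac32\Big(1+\frac{3\beta}2\Big)\Big\langle\sqrt{(1-\gamma)(1+2\gamma)}-1\Big\rangle_q,\qquad 
s_L=2J_1\Big\langle\sqrt{A^2-\cos^2q_1\cos^2q_2}-A\Big\rangle_q . \tag{6}
$$
The averages are over $q_1,q_2\in[0,2\pi]$, with $3\gamma=\cos q_1+\cos q_2+\cos(q_1+q_2)$ and $A=1-r\sin^2q_1$. Both numbers are negative. For $r>1/2$ the L-phase does not compete, and we put $s_L=0$. Let
$$
\mathcal E_{H,L}=S^2f_{H,L}+Ss_{H,L},\qquad \mathcal E=\min(\mathcal E_H,\mathcal E_L),\qquad
\kappa_c=k_cS^2+\frac{k_c^2}{2}\,(s_H-s_L)\big|_{k_c}\,S. \tag{7}
$$

Fix any small tolerance. We call a site an H-site (L-site) if $x_b$ and $\langle\vec S_i\cdot\vec S_j\rangle/S^2$ on the twelve bonds of its hexagon agree within this tolerance with the H-phase (with one of the three domains of the L-phase). **Our main result** is that, when $S\to\infty$ and $R\to\infty$ in any manner:

- The exact ground state energy is $N(\mathcal E+o(S))$.
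- In every ground state all but $o(N)$ sites are H-sites or L-sites.
- If $(\kappa-\kappa_c)/S$ stays above a positive constant, all but $o(N)$ sites are H-sites. If it stays below a negative constant, all but $o(N)$ sites are L-sites.
- The same statements hold if only homogeneous strains are allowed. In that case, for all sufficiently large finite $S$ and $R$, the shear $|\epsilon|$ jumps by $2/k_c+o(1)$ at a stiffness $\kappa_c+o(S)$.

By passing to subsequences it is enough to prove this when $k$ tends to a limit $k_\infty$.

Let us begin with classical spins on a single triangle. Its energy is $S^2W$, where $W=\sum_i(1-x_i)c_i+\Phi(x)$ and bond $i$ is opposite to site $i$. Put $X=c_1+c_2+c_3$. Completing the square gives
$$
W=g(c)+\Phi\big(x-x(c)\big),\qquad x_i(c)=\beta X+\frac3{2k}\Big(c_i-\frac X3\Big),\qquad g=X-\frac\beta2X^2-\frac3{4k}D(c). \tag{8}
$$
Let $\vec m=\sum\vec\Omega_i$ and $v=|\vec m|^2=3+2X$. Since $c_i=1+X-\vec m\cdot\vec\Omega_i$, we have $D(c)=vD(z)$, where $z_i$ is the projection of $\vec\Omega_i$ on the direction of $\vec m$. On the cube $[-1,1]^3$ the function $D$ is at most $8/3$, with equality only at the vertices with mixed signs. Applying this to both $c$ and $z$ we get
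$$g\ge G(v)=\frac{v-3}2-\frac\beta8(v-3)^2-\frac2k\min(v,1).$$
The function $G$ is concave on $[0,1]$ and on $[1,9]$. Moreover $G(0)=f_H$, $G(1)=f_L$ and $G(9)=f_L+4(1-\beta)$. Thus
$$W\ge f\equiv\min(f_H,f_L).$$
Equality requires $v\le1$ and $D(c)=8v/3$, that is, an H-triangle or an L-triangle. We call these sets of pairs $(x,\Omega)$ the wells.

The wells are nondegenerate apart from spin rotations. Near the H-well, $D(z)$ is at most the largest eigenvalue of the Gram matrix of the $\vec\Omega_i$, which tends to $3/2$. Hence
$$g-f_H\ge v\Big(\frac12+\frac{3\beta}4-\frac9{8k}-o(1)\Big),$$
and the bracket is positive for $k\ge k_c$. Here $v$ is comparable to the squared distance from the $120^\circ$ configurations, because the map $\Omega\mapsto\vec m$ has rank three there.

Near an L-well write $c=(1-y_1,-1+y_2,-1+y_3)$ with $y_i\ge0$. The triangle inequality for $\vec\Omega_2,-\vec\Omega_1,\vec\Omega_3$ gives $y_1\le2(y_2+y_3)$. Therefore
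$$g-f_L=J_1(y_2+y_3)-J_2y_1+O(y^2)\ge(J_1-2J_2)(y_2+y_3)+O(y^2).$$

Let $d$ be the distance of $(x,\Omega)$ from the wells of the types which are optimal at $k_\infty$. These estimates, compactness and the quadratic growth of $\Phi$ give a constant $c_0>0$ such that, for $k$ near $k_\infty$,
$$W\ge f+c_0d^2\ \text{ everywhere},\qquad W\ge f_{H}\ (f_L)\ \text{ near such an H-well (L-well)}. \tag{9}$$

We now assemble the triangles. H- and L-triangles cannot share a bond, since their values of $c_b$ differ. H-triangles fit together only in the three-sublattice structure. For L-triangles we use the identity
$$\sum_{\rm spokes}x_b=\sum_{\rm rim}x_b \tag{10}$$
for the hexagon around a site. It holds because both sides equal $\eta\sum_{\vec a}\vec a\cdot\vec u_{\vec n+\vec a}$. Each triangle has one weak bond, so a site with $s$ weak spokes has $6-2s$ weak rim bonds, and (10) forces $s=2$. The two weak spokes make an angle of $180^\circ$ (a straight site) or $120^\circ$ (a bent site). This is the rule found for Ising spins in [7].

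If all sites are straight, the weak rim bonds show that neighbors have the same weak direction, and we obtain the L-phase. Suppose instead that a site has weak spokes at $\pm60^\circ$. Its two weak rim bonds are the $\pm60^\circ$ spokes of its left neighbor. Its right neighbor has strong spokes at $180^\circ$ and $\pm120^\circ$, and hence weak ones at $\pm60^\circ$. Thus bent sites fill a whole row of strong bonds, which is a twin wall.

A site on a strong row has exactly one weak spoke above the row and one below. Consequently the adjacent rows are strong too, and in each strip between rows the slanted bonds are alternately weak and strong. Each step of this argument loses at most one site at the ends of a row. It therefore applies to a box of side $\ell$ if all triangles within distance $10\ell$ of the box are L-triangles.

The strong bonds thus form a Néel-ordered square lattice with sites $(l,j)$. The weak bonds join $(l,j)$ to $(l+\sigma_j,j+1)$, where $\sigma_j=\pm1$, and row $j$ is a wall when $\sigma_{j-1}\ne\sigma_j$. Every sequence $\sigma$ comes from a displacement field, because neighboring strips stretch their common row equally. All these structures have the same classical energy $f_L$. A constant $\sigma$ gives the L-phase, and an alternating one gives the chevron-square lattice of [9].

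Let us turn to the zero-point energy of these structures. Take $n$ rows of even length $n\ge4$, periodic in $l$, and set the variables of all other rows to zero. We shall prove that for every $\sigma$, and in the whole stability interval $0<r\le1/2$,
$$E_2(\sigma)\ge E_2(\text{no walls})+\tau\, n\times(\text{number of walls}),\qquad \tau=\frac{J_2^2}{9\cdot2^{14}J_1}. \tag{11}$$
The constant is not optimized.

Measure energy in units of $J_1$ and pass to the wave number $\theta$ along the rows. Then $P$ and $Q$ become tridiagonal, with diagonal and upper off-diagonal entries
$$h^\mp=4-2r\mp2\cos\theta,\qquad t_j^\mp=\mp1+re^{i\sigma_j\theta},$$
where the upper sign refers to $P$. It suffices to treat $0<\theta<\pi$: the value $-\theta$ gives the complex conjugate matrices, and $\theta=0,\pi$ do not feel $\sigma$. Write $\overline{t_j^-}\,t_j^+=-\rho e^{i\sigma_j\phi}$, so that
$$\rho\cos\phi=1-r^2,\qquad\rho\sin\phi=2r\sin\theta,\qquad\cos\phi\ge3/5 .$$

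We study the positive quantity
$$Z_\sigma(\omega)=\prod(\omega^2+\nu^2)=\det\begin{pmatrix}P&i\omega\\ i\omega&Q\end{pmatrix},\qquad\omega>0 .$$
Ordered by rows, this matrix is block tridiagonal with $2\times2$ blocks. Gaussian elimination from the first row produces the pivots
$$\begin{pmatrix}\alpha_j^-&iw_j\\ i\bar w_j&\alpha_j^+\end{pmatrix}\quad\text{with determinants}\quad\Delta_j=\alpha_j^-\alpha_j^++|w_j|^2 .$$
Here $\alpha_1^\pm=h^\pm$, $w_1=\omega$, and
$$
\alpha_{j+1}^\pm=h^\pm-\frac{|t^\pm|^2\alpha_j^\mp}{\Delta_j},\qquad w_{j+1}=\omega-\chi_j,\qquad\chi_j=\frac\rho{\Delta_j}e^{i\sigma_j\phi}w_j . \tag{12}
$$

This recursion preserves two sets of bounds. The first is
$$3-r\pm2\cos\theta\le\alpha_j^\pm\le h^\pm. \tag{13}$$
Indeed,
$$(1-r)(3-r\pm2\cos\theta)-|t^\pm|^2=2(1-2r)(1\pm\cos\theta)\ge0,$$
so the term subtracted from $h^\pm$ in (12) is at most $|t^\pm|^2/\alpha^\pm_j\le1-r$. From (13),
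$$\Delta_j\ge(3-r)^2-4+4\sin^2\theta\ge3(1-r^2)+4\sin^2\theta .$$
Since $\rho\le1-r^2+\frac23\sin^2\theta$, it follows that $\rho/\Delta_j\le1/3$.

The second set is
$$\tfrac23\omega\le\operatorname{Re}w_j\le\omega,\qquad|\operatorname{Im}w_j|\le\tfrac12\omega\sin\phi. \tag{14}$$
If (14) holds at step $j$, then $\operatorname{Re}(e^{i\sigma_j\phi}w_j)/\omega$ lies between $\frac23\cos\phi-\frac12\sin^2\phi\ge0$ and $\cos\phi+\frac12\sin^2\phi\le1$. Also $\sigma_j\operatorname{Im}(e^{i\sigma_j\phi}w_j)/\omega$ lies between $\frac16\sin\phi$ and $\frac32\sin\phi$. Together with $\rho/\Delta_j\le1/3$ this gives (14) at step $j+1$.

By (12) we also have $|w_j|\le3\omega/2$ and $|\chi_j|\le\omega/2$, whence $\Delta_j\le4(4+\omega^2)$. Therefore
$$\sigma_j\operatorname{Im}\chi_j\ge\frac{r\omega\sin\theta}{12(4+\omega^2)}. \tag{15}$$
The sign of $\operatorname{Im}\chi_j$ is thus fixed by the last strip, whatever the earlier strips are.

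Now let row $j$ be a wall, and eliminate from both ends toward it. Elimination from the top obeys (12) with $\sigma$ replaced by $-\sigma$. We denote its last term by $\tilde\chi$. The diagonal entries of the remaining block lie between $h^\pm-2(1-r)\ge0$ and $h^\pm$. Its determinant is their product plus $|\omega-\chi_{j-1}-\tilde\chi|^2$, and is at most $4(4+\omega^2)$. Since $\sigma_{j-1}=-\sigma_j$, the imaginary parts of $\chi_{j-1}$ and $\tilde\chi$ have the same sign.

Let $\sigma'$ be obtained by reversing all $\sigma_i$ with $i\ge j$. This removes the wall and keeps all the others. It conjugates $\tilde\chi$ and changes no $\alpha^\pm$ or $\Delta$. The determinant of the last block therefore decreases by $4\operatorname{Im}\chi_{j-1}\operatorname{Im}\tilde\chi$, and (15) gives
$$\frac{Z_\sigma(\omega)}{Z_{\sigma'}(\omega)}\ge1+\frac{r^2\omega^2\sin^2\theta}{144(4+\omega^2)^3}. \tag{16}$$
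We use $\nu=\pi^{-1}\int_0^\infty\ln(1+\nu^2/\omega^2)\,d\omega$, the bound $\ln(1+y)\ge y/2$ for $0\le y\le1$, and $\int_0^\infty\omega^2(4+\omega^2)^{-3}d\omega=\pi/128$. They show that removing the wall lowers $\sum\nu$ at wave number $\theta$ by at least $r^2\sin^2\theta/(9\cdot2^{12})$. As $\sum_\theta\sin^2\theta=n/2$, removing the walls one at a time proves (11).

We now go beyond the spin-wave approximation. For an upper bound take the homogeneous strain of the better phase and divide the sites into blocks of side $\ell$. In a product of block states with $\langle\xi_i\rangle=\langle\zeta_i\rangle=0$, the terms of $H_2$ that couple different blocks vanish. The infimum in a block is $\ell^2s_{H,L}+o(\ell^2)$ by the boundary estimate after (5). It is approached by states of even parity with finitely many bosons, and these are spin states when $S$ is large. We put the $O(\ell R)$ sites near the edge in the boson vacuum. Using (4), and letting $\ell\to\infty$ last, we obtain
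$$\langle\mathcal F\rangle\le N(\mathcal E+o(S)). \tag{17}$$

For the lower bound take any displacements and any $\psi$ satisfying (17). The growth of $\Phi$ gives $\sum_bx_b^2\le CN$. The argument has four steps. It combines a smoothed version of Lieb's coherent states [10], in the spirit of IMS localization [11], with a division into boxes such as was used for ferromagnets in [12].

a) *Reduction to states with few magnons.* Fix an integer $M\ge1$ and put $\Theta(n)=\max(1-n/M,0)$. For one spin let $\Pi_\Omega$ be a multiple of $\Theta(S-\vec\Omega\cdot\vec S)$. By Schur's lemma it can be normalized so that $\int\Pi_\Omega^2\,d\Omega=1$. By the Wigner–Eckart theorem $\int\Pi_\Omega\vec S\,\Pi_\Omega\,d\Omega=\lambda\vec S$. Multiplying by $\vec S$ and taking the trace we find
$$
1-\lambda=\frac{\sum_a\|[S^a,\Theta]\|_{HS}^2}{2S(S+1)\operatorname{Tr}\Theta^2}
=\frac{M^{-2}\sum_{n<M}(n+1)(2S-n)}{2S(S+1)\operatorname{Tr}\Theta^2}\le\frac3{(S+1)M},
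$$
because $\operatorname{Tr}\Theta^2\ge M/3$.

Apply the product of the $\Pi_{\Omega_i}$ to $\psi$. Its squared norm is a probability density for the directions $\Omega=\{\vec\Omega_i\}$, and we denote the corresponding average by a bar. The normalized vector $\psi_\Omega$ has $n_i<M$ at every site, and $\overline{\langle\vec S_i\cdot\vec S_j\rangle_{\psi_\Omega}}=\lambda^2\langle\vec S_i\cdot\vec S_j\rangle_\psi$. Hence
$$\langle\mathcal F\rangle_\psi\ge\overline{\langle\mathcal F\rangle_{\psi_\Omega}}-CNS/M. \tag{18}$$

b) *A rough bound for every triangle.* Expand $\mathcal F_t$ in the $\vec V_i$ about the directions $\Omega$. By (3), $\langle\vec V_i^{\,2}\rangle\le2SM$ in $\psi_\Omega$, and the longitudinal part of $\vec V_i$ is at most $M$. The transverse classical field produced within the triangle vanishes at the wells, so it is $O(d_t)$. The couplings are $O(1+d_t)$. With (9), for $S\ge M$,
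$$
\langle\mathcal F_t\rangle_{\psi_\Omega}\ge S^2W-CS^{3/2}M^{1/2}d_t-CSM(1+d_t)\ge S^2f+\frac{c_0}2S^2d_t^2-C'SM, \tag{19}
$$
where $C'$ does not depend on $M$.

Tile the triangles by rhombic boxes of side $\ell=n^2$, with $n$ even. Call a triangle bad if $d_t^2>\Gamma/S$. Call a box clean if there is no bad triangle and no edge of the sample within distance $10\ell$ of it. A bad triangle spoils a bounded number of boxes, and by (19) it contributes an extra energy $c_0\Gamma S/4$. We can therefore fix $\Gamma=\Gamma(M,\ell)$ so large that the region outside the clean boxes has energy at least $\mathcal E+S$ per site, up to a total edge error $o(NS)$.

c) *A sharp bound for a clean box.* In this step constants may depend on $M$ and $\ell$. For large $S$ all triangles in and around the box are near wells of one type. Passing from triangle to triangle, we find one configuration $(x^*,\Omega^*)$, made of wells, within $O(S^{-1/2})$ of $(x,\Omega)$. The values $x_b^*$ are discrete, so they satisfy (10) exactly. In the box this configuration is thus the H-structure or one of the structures $\sigma$.

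The boson number relative to $\vec\Omega_i^*$ is
$$n_i^*=n_i+\tfrac12S|\vec\Omega_i-\vec\Omega_i^*|^2+(\vec\Omega_i-\vec\Omega_i^*)\cdot\vec V_i .$$
By (3), $\|n_i^*\psi_\Omega\|\le C$. Hence (4) applies about $\Omega^*$ with the couplings $1-x_b^*$.

Let $\vec e_i$ be the transverse vector with components $\langle\xi_i\rangle,\langle\zeta_i\rangle$. Let $W_{\rm box}=\frac12\sum_tW$, and give the boundary bonds of the box the weight $\frac12$. Since $x-x^*=O(S^{-1/2})$, the energy of the box is
$$
S^2W_{\rm box}(x,\Omega^*)-S^{3/2}\sum_b(x_b-x_b^*)(\vec\Omega_i^*\cdot\vec e_j+\vec\Omega_j^*\cdot\vec e_i)+S\langle H_2\rangle+O(\sqrt S).
$$
Shifting the bosons by their mean values gives
$$\langle H_2\rangle\ge E_2+\tfrac12\big(\langle\xi\rangle P\langle\xi\rangle+\langle\zeta\rangle Q\langle\zeta\rangle\big).$$
After this substitution, the terms other than $SE_2$ are the Taylor expansion of $S^2W_{\rm box}(x,\Omega')$ up to $O(\sqrt S)$, where $\vec\Omega_i'$ is the unit vector along $\vec\Omega_i^*+\vec e_i/\sqrt S$. The second part of (9) applies to $(x,\Omega')$. The energy of the box is therefore at least
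$$S^2\ell^2f_{H,L}+SE_2-O(\sqrt S). \tag{20}$$

In an H-box $E_2\ge\ell^2(s_H-\varepsilon_\ell)$, where $\varepsilon_\ell\to0$ as $\ell\to\infty$. An L-box is cut into rhombi of side $n$ with one side along the rows, and each rhombus is closed into a cylinder. The cuts and the leftover triangles cost $O(\ell^2/n)$. Then (11) gives
$$E_2\ge\ell^2(s_L-\varepsilon_\ell)+\tau\times(\text{number of bent sites in the box}).$$

d) *Summation.* Let $N_H$, $N_L$ and $N_0$ count the sites in clean H-boxes, in clean L-boxes and elsewhere. Let $N_w$ count the bent sites in clean boxes. Steps a)–c) give
$$
\langle\mathcal F\rangle_\psi-N\mathcal E\ge(\mathcal E_H-\mathcal E)\overline{N_H}+(\mathcal E_L-\mathcal E)\overline{N_L}+S\tau\overline{N_w}+S\overline{N_0}-NS\Big(\frac CM+\varepsilon_\ell+o(1)\Big). \tag{21}
$$
The first four terms on the right are nonnegative, and $M$ and $\ell$ are arbitrary. Together with (17) this proves the formula for the energy.

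It also shows that $\overline{N_w}/N$ and $\overline{N_0}/N$ can be made arbitrarily small. The elongations $x_b$ do not depend on $\Omega$. Hence around all but $o(N)$ sites they are close to those of the H-phase or of the untwinned L-phase.

The spin correlations follow from the case $M=1$, in which $\psi_\Omega$ is a coherent state. Equations (17)–(19) give $\sum_t\overline{d_t^2}\le CN/S$. Different wells have different $x$. So on all but $o(N)$ triangles $\lambda^2\langle\vec S_i\cdot\vec S_j\rangle/S^2=\overline{\vec\Omega_i\cdot\vec\Omega_j}$ is close to its value in the well selected by $x$. This proves the second statement.

Away from $k_c$ the difference $\mathcal E_L-\mathcal E_H$ is of order $S^2$ and has the sign of $k-k_c$. For $k\to k_c$,
$$\mathcal E_L-\mathcal E_H=\big(2/k_c^2+o(1)\big)(\kappa-\kappa_c)+o(S).$$
The third statement now follows from the first two terms of (21).

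Finally, the trial state in (17) has homogeneous strain, so all these conclusions hold also for the minimizers among homogeneous strains. For them $|\epsilon|$ is either $o(1)$ or $2/k+o(1)$, uniformly in $k$. The stiffness enters the energy only through $N\kappa|\epsilon|^2/2$, so the minimizing $|\epsilon|$ cannot increase with $\kappa$. It therefore passes from one branch to the other in a single jump. This completes the proof.

Let us find the direction in which quantum fluctuations move the transition. All terms in the expansion of $s_L$ in powers of $\cos^2q_1\cos^2q_2$ are negative. Keeping three of them and using $A^{-j}\ge1+jr\sin^2q_1$, we get
$$
s_L\le-\Big(\frac14+\frac9{256}+\frac{25}{2048}\Big)J_1-\Big(\frac1{16}+\frac9{512}+\frac{125}{16384}\Big)J_2 .
$$
At $k_c$ we have $J_1=\frac54+\frac{21}{16}\beta$ and $J_2=\frac12+\frac38\beta$, so $s_L\le-0.415-0.423\beta$. The integral for the H-phase, as evaluated in [4], gives $s_H=-0.3277(1+3\beta/2)$. Thus $s_H-s_L>0.087-0.07\beta>0$, and the region of the L-phase grows. For $\beta=0$,
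$$\kappa_c=4S^2+aS,\qquad a=8(s_H-s_L)>0.69. \tag{22}$$

A uniaxial pressure adds the term $-p\epsilon_1$ to $\mathcal F_t$, where $p=(p_x-p_y)/(\eta J)$. Let $p/S$ tend to any positive constant. The new term is absorbed by the errors in (19). In a clean box it equals its value in the well, up to $O(\sqrt S)$. There $\epsilon_1=2/k$ if the weak bond is along the $x$ axis, $\epsilon_1=-1/k$ for the other two orientations, and $\epsilon_1=0$ for an H-triangle.

Hence (17) and (21) hold with $\mathcal E_L$ replaced by $\mathcal E_L-2p/k$, and the other two orientations pay an extra $3p/k$ per site. The transition moves to $\kappa_c+k_cp+o(S)$. Below it a single orientation of the L-phase occupies all but $o(N)$ sites, and the mean shear of the crystal is $2/k+o(1)$.

In summary, once the atoms can move independently, the classical energy leaves the structure of the collinear phase undetermined. Quantum fluctuations fix it to be the L-phase and enlarge its region. At large $S$, spiral, zigzag and all other structures occupy a vanishing fraction of every ground state. These conclusions about the interacting system are asymptotic and concern the strain and the short-range spin correlations. They do not establish long-range spin order, exclude very sparse twin walls, or decide the interval of stiffness left open for $S=1/2$ in [4].
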